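\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Per}{\operatorname{Per}}

\begin{document}
\title[Winterbottom construction]{Winterbottom construction for finite range ferromagnets: An $\mathbb L_\infty$-approach}
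\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the equilibrium shape of a crystal on a substrate from finite range ferromagnetic Ising models. The derivation covers all dimensions $d\ge2$, all temperatures below the critical one and boundary fields of arbitrary signs, with the magnetization fixed exactly at any value in the coexistence interval. The local magnetization converges uniformly away from the interface. Outside the complete wetting regime the droplet converges in Hausdorff distance, and we find the sharp resolution, of order $(\log N)^{1/(d-1)}$, at which this convergence sets in.
\end{abstract}
\maketitle

\section{Introduction and Results}

\subsection{The variational problem}
A small crystal on a flat substrate, in equilibrium with its vapor, should minimize the surface free energy at given volume. We take as vessel the cube $Q=[0,1]^d$, whose bottom face lies in the substrate $\cP=\{x_d=0\}$. A crystal is a set $E\subset\{x_d\ge0\}$ of finite perimeter, with reduced boundary $\partial^*E$ and outer normal $n_x$. Its energy is
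\begin{equation}\label{W}
\cW(E)=\int_{\partial^*E\setminus\cP}\tau(n_x)\,d\cH^{d-1}_x+\Delta\,\cH^{d-1}(\partial^*E\cap\cP).
\end{equation}
Here $\tau$ is the surface tension, and $\Delta\in[-\tau(e_d),\tau(e_d)]$ is the difference between the wall free energies of the two phases. The endpoints $-\tau(e_d)$ and $\tau(e_d)$ correspond to \emph{complete wetting} and \emph{complete drying}. The equilibrium shapes are the solutions of
\[
\textbf{(WP)}\qquad\qquad \text{minimize }\cW(E)\text{ among }E\subset Q\text{ with }|E|=v .
\]
Let $\cK=\bigcap_n\{x:(x,n)\le\tau(n)\}$ be the Wulff shape, and let $\cK_\Delta=\cK\cap\{x_d\ge-\Delta\}$ be the Winterbottom shape \cite{Wi}. If $\Delta>-\tau(e_d)$, the minimizers of given volume in the half-space are the dilates of $\cK_\Delta$ that rest on $\cP$; in complete drying they may also lie above $\cP$. See \cite{FM} and \cite[Section 3.1]{BIV}. These sets are the solutions of (WP) whenever they fit in $Q$. For larger volumes, and in complete wetting, the solutions depend on the vessel.

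\subsection{Earlier microscopic derivations}
The most precise results concern the nearest neighbor Ising model in the plane. There the works of Dobrushin, Koteck\'y and Shlosman \cite{DKS}, Pfister and Velenik \cite{PV}, and Ioffe and Schonmann \cite{IS} describe the canonical ensemble in a box of side $N$. One finds a single large droplet, close to the predicted shape in Hausdorff distance, and all other droplets have size $O(\log N)$. The proofs use that phase boundaries are curves.

In dimensions $d\ge3$ the available description is the $\mathbb L_1$-theory of Cerf \cite{Ce}, Bodineau \cite{Bo99}, and Cerf and Pisztora \cite{CP,CP2}. Within it, Bodineau, Ioffe and Velenik \cite{BIV} derived the Winterbottom construction for finite range ferromagnets. They assume that Pisztora's coarse graining \cite{Pi} is valid, that the components of the boundary field have a common sign, that $\Delta>-\tau(e_d)$, and that the Winterbottom shape fits in the vessel. They constrain the magnetization by an inequality, and obtain convergence of the local magnetization in $\mathbb L_1$. This leaves room for thin spikes of macroscopic length and for further droplets of any volume $o(N^d)$.

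The coarse graining was later justified at all subcritical temperatures by Bodineau \cite{Bo05,Bo06}; see also \cite{Se}, and \cite{GKPPS} for other spin systems. The slab percolation theorem of \cite{Bo05,Se} is written for nearest neighbors, with a remark that the proof adapts to finite range. Assuming strict convexity of $\tau$, Bodineau and Ioffe \cite{BI} proved Hausdorff stability for a coarse grained interface. As far as we know, the other restrictions of \cite{BIV} have remained, and uniform convergence in the canonical ensemble was not known for $d\ge3$, even without a substrate.

\subsection{Microscopic model: Bulk phases}
Let $d\ge2$. The couplings $J_{xy}=J_{yx}\ge0$ on $\Z^d$ are translation invariant and vanish for $\|x-y\|_\infty>R$. A \emph{bond} is a pair $xy$ with $J_{xy}>0$, and we assume that the bonds connect $\Z^d$. For finite $V$, let $\mu_V^\xi$ be the measure on $\{\pm1\}^V$ with weights $\exp(\beta\sum J_{xy}\sigma_x\sigma_y)$, where the sum is over the bonds meeting $V$ and $\sigma=\xi$ outside $V$. We write
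\[
\mu_V=\mu_V^+,\qquad M_V=\sum_{x\in V}\sigma_x,\qquad m_V=M_V/|V|.
\]
The extremal states are denoted by $\mu^\pm$, and $m^*=m^*(\beta)=\mu^+(\sigma_0)$. \emph{Throughout, $\beta$ is any number above $\beta_c=\inf\{\beta:m^*(\beta)>0\}$.}

We use two results of Raoufi \cite[Theorem 1 and Corollary 1]{Ra}: every translation invariant Gibbs state is a mixture of $\mu^+$ and $\mu^-$, and $m^*$ is continuous on $(\beta_c,\infty)$.

We also use the FKG inequality and the inequalities of Ginibre and Lebowitz \cite{Gi,Le}. The latter compare two systems with weights $\exp(\sum_AK_A\sigma_A)$ and $\exp(\sum_AK'_A\sigma_A)$, where $\sigma_A=\prod_{x\in A}\sigma_x$ and $|K_A|\le K_A'$:
\begin{equation}\label{gin}
|\langle\sigma_A\rangle|\le\langle\sigma_A\rangle',\qquad
\langle\sigma_x\sigma_y\rangle'-\langle\sigma_x\sigma_y\rangle\ge
\big|\langle\sigma_x\rangle'\langle\sigma_y\rangle-\langle\sigma_x\rangle\langle\sigma_y\rangle'\big|.
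\end{equation}
The ratio $Z/Z'$ of their partition functions is at most $1$. By \eqref{gin}, it decreases when the same nonnegative couplings or fields are added to both systems.

\subsection{Microscopic model: Surface tension}
Given a hyperplane with unit normal $n$, let $T(V)=Z^\pm_V/Z_V^+$, where the boundary condition in the numerator is $+$ on one side of the hyperplane and $-$ on the other. Order the coordinates so that $|n_d|$ is the largest. For the hyperplane through the origin, set
\begin{equation}\label{tau}
\tau(n)=-\lim_{L,H\to\infty}\frac{|n_d|}{L^{d-1}}\log T\big(\{x:|x_k|\le L/2\text{ for }k<d,\ |(x,n)|\le H/2\}\big).
\end{equation}
The limit exists, $\tau$ is even, and its homogeneous extension to $\R^d$ is convex \cite{MMR}.

\subsection{Microscopic model: Wall free energy}
Let $\Lambda=\Lambda_N=\{1,\dots,N\}^d$. The substrate is described by a vector $\eta\in\R^r$, \emph{whose components may have arbitrary signs}. We put $\eta_k=0$ for $k>r$, and so may assume $r\ge R$. The measure $\mu_N^\eta$ on $\{\pm1\}^\Lambda$ has weights
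\[
\exp\Big(\beta\sum J_{xy}\sigma_x\sigma_y+\beta\sum_{x\in\Lambda}\eta_{x_d}\sigma_x\Big).
\]
The first sum is now over the bonds of the half-space $\{x_d\ge1\}$ that meet $\Lambda$, and $\sigma=+1$ outside $\Lambda$. Let $Z_N^{+,\eta}$ be the partition function, and $Z_N^{-,\eta}$ its analog with $\sigma=-1$ outside $\Lambda$. The constant in \eqref{W} is
\begin{equation}\label{Delta}
\Delta=\Delta(\eta)=\lim_{N\to\infty}N^{1-d}\log\big(Z_N^{+,\eta}/Z_N^{-,\eta}\big).
\end{equation}
The limit exists by the monotonicity argument of \cite{FP}, which we recall in Lemma \ref{flat}. Note that $\mu_\Lambda=\mu_N^{\eta^+}$ for the field $\eta^+_{x_d}=\sum_{y:\,y_d\le0}J_{xy}$, so the model without substrate is a special case.

\subsection{The results}
Let $\cX$ be the set of measurable $u:Q\to[-1,1]$ with the weak topology. It is compact. We metrize it by $\|u\|_w=\sum_{i\ge1}2^{-i}|\int\psi_iu|$, where $(\psi_i)$ is dense in the unit ball of $C(Q)$. A spin configuration defines the profile $u_N(y)=\sigma_{\lceil Ny\rceil}$. A set $E$ defines the profile $u_E$, equal to $-m^*$ on $E$ and to $m^*$ elsewhere.

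For $|m|<m^*$ let $v(m)=(m^*-m)/2m^*$, and let $w(m)$ be the minimum in (WP) with $v=v(m)$. Fix any such $m$, and any integers $k_N\equiv N^d\pmod 2$ with $k_N/N^d\to m$.

\begin{thm}\label{A}
For all $d\ge2$, $\beta>\beta_c$ and $\eta\in\R^r$, the law of $u_N$ under $\mu_N^\eta$ satisfies the large deviation principle on $\cX$ with speed $N^{d-1}$. The rate is $\cI(u_E)=\cW(E)$ for $E$ of finite perimeter, and $\cI=\infty$ at all other profiles. Moreover,
\begin{equation}\label{local}
\lim_{N\to\infty}N^{1-d}\log\mu_N^\eta(M_\Lambda=k_N)=-w(m).
\end{equation}
\end{thm}

Our main results describe the canonical measure $\bP_N=\mu_N^\eta(\,\cdot\mid M_\Lambda=k_N)$. Let $E_N=E_N(\sigma)$ be a solution of (WP) of volume $v(m)$ that minimizes $\|u_N-u_E\|_w$. The local magnetization $\cM_K$ is obtained by averaging $u_N$ over the blocks into which the grid of mesh $K/N$ divides $Q$.

We write $\overline E$ for the support of the Lebesgue measure restricted to $E$. The regions of the two phases are
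\[
E^-=\overline E,\qquad E^+=\overline{\{x_d>0\}\setminus E},
\]
except that $\cP$ is added to $E^-$ in complete wetting and to $E^+$ in complete drying. This convention accounts for the film that may then coat the wall.

\begin{thm}\label{B}
Let $d\ge2$, $\beta>\beta_c$, $\eta\in\R^r$ and $|m|<m^*$. For every $\delta>0$ there is $K_0$ such that, for every $\eps>0$, the following hold with $\bP_N$-probability tending to one.
\begin{enumerate}
\item[(i)] $\|\cM_K-u_{E_N}\|_1\le\delta$ for all $K_0\le K\le N/K_0$.
\item[(ii)] Every cube $B\subset\Lambda$ of side at least $K_0(\log N)^{1/(d-1)}$ satisfies
\begin{align*}
|m_B-m^*|&\le\delta\quad\text{if }\dist(B/N,E_N^-)\ge\eps,\\
|m_B+m^*|&\le\delta\quad\text{if }\dist(B/N,E_N^+)\ge\eps.
\end{align*}
\end{enumerate}
\end{thm}

The scale in (ii) is optimal, and the critical constant can be identified. Fix a level $t\in(-m^*,m^*)$. The droplet seen at resolution $K$ is
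\[
\cD_K=\bigcup\{B/N:\ B\subset\Lambda\text{ is a cube of side }K\text{ with }m_B\le t\}.
\]
The costs of producing one such cube in the bulk and near the substrate are
\begin{align*}
w_{\rm b}&=\inf\Big\{\int_{\partial^*F}\tau(n_x)\,d\cH_x^{d-1}:\ F\subset\R^d\text{ bounded},\ |F\cap Q|\ge v(t)\Big\},\\
w_{\rm s}&=\inf\big\{\cW(F):\ F\subset\{x_d\ge0\}\text{ bounded},\ z\ge0,\ |F\cap(Q+ze_d)|\ge v(t)\big\}.
\end{align*}

\begin{thm}\label{C}
Assume in addition that $\Delta>-\tau(e_d)$, and set
\[
\kappa^*=\max\Big\{\frac d{w_{\rm b}},\frac{d-1}{w_{\rm s}}\Big\}.
\]
Let $K=K(N)=o(N)$ satisfy $K^{d-1}/\log N\to\kappa\in(0,\infty]$. For every $\eps>0$, with $\bP_N$-probability tending to one:
\begin{enumerate}
\item[(i)] if $\kappa>\kappa^*$, the Hausdorff distance between $\cD_K$ and $\overline{E_N}$ is at most $\eps$;
\item[(ii)] if $\kappa<\kappa^*$, then $\cD_K$ meets every cube of side $\eps$ in $Q$ that rests on $\cP$ and is at distance at least $\eps$ from $\overline{E_N}$.
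\end{enumerate}
\end{thm}

For $t$ close to $m^*$ the optimal shapes fit in a unit cube, so that $w_{\rm b}=d|\cK|^{1/d}v(t)^{(d-1)/d}$ and $w_{\rm s}=d|\cK_\Delta|^{1/d}v(t)^{(d-1)/d}$.

\begin{remark}
Suppose that the Winterbottom shape of volume $v(m)$ fits in $Q$. Then $E_N$ is one of its translates, and $w(m')>w(m)$ for $m'<m$. By Theorem \ref{A}, the measure conditioned on $\{m_\Lambda\le m\}$ is asymptotically a mixture of canonical measures with $k_N/N^d\to m$. Theorems \ref{B} and \ref{C} therefore hold for it as well. In particular, the two main theorems of \cite{BIV} follow.
\end{remark}

\subsection{Structure of the paper and further remarks}
We work with spins only and use no percolation estimate. Section \ref{decoupling} shows that a thick layer with nearly maximal magnetization screens boundary conditions. This takes the place of the minimal sections and the decoupling lemma of \cite{Bo99,CP}. Section \ref{renorm} replaces Pisztora's coarse graining. It starts from the idea of Lebowitz and Pfister \cite{LP} of differentiating in $\beta$ and applying \eqref{gin}. Section \ref{ld} proves the large deviation principle by the covering scheme of \cite{Ce,Bo99,BIV}.

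The passage to uniform convergence in Section \ref{proofs} is modeled on density estimates for minimal surfaces, as used for phase transitions by Caffarelli and C\'ordoba \cite{CC}. The main obstacle is the canonical constraint. We remove it with a microscopic version of Almgren's volume-fixing variations (see \cite{Ma}): an existing interface can absorb $j$ spins at a cost $o(j^{(d-1)/d})$, which is less than the cost of a separate droplet.

We obtain no rate of convergence and no information on the fluctuations of the interface. The case $\kappa=\kappa^*$ is left open.

Distances are taken in the sup norm. Constants $c,C$ may depend on $d,J,\beta,\eta$, and we write $\mu(f;G)=\mu(f1_G)$.

\section{Decoupling}\label{decoupling}

\subsection{Comparison with independent blocks}
Let $S\subset\Z^d$ have diameter $O(N)$. We call a measure \emph{regular on $S$} if $S$ has an exceptional subset of $O(N^{d-1})$ sites, including those within distance $R$ of $S^c$, with the following property: for any set $W$ of other sites of $S$, the law of $\sigma_W$ given the remaining spins $\xi$ is $\mu_W^\xi$. Lemmas \ref{block} and \ref{exchange} are uniform once the constants in the $O(\cdot)$ are fixed.

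\begin{lem}\label{block}
For every $\theta>0$ there are $c_\theta>0$ and $K_\theta$ such that the following hold for large $N$ and $\mu$ regular on $S$.
\begin{enumerate}
\item[(a)] Let $B$ run over the cubes of a grid of mesh $K\ge K_\theta$. With probability at least $1-e^{-c_\theta N^d}$,
\[
\sum_B\big(|M_{B\cap S}|-m^*|B\cap S|\big)_+\le\theta N^d,\quad\text{and hence}\quad|M_S|\le m^*|S|+\theta N^d.
\]
\item[(b)] There is a measure $\pi$, depending only on $\theta$, $S$ and the exceptional set, with the following property. Let $G\subset\{M_S\ge m^*|S|-\eps N^d\}$ and $\mu(G)\ge e^{-c_\theta N^d}$. Then
\[
|\mu(F\mid G)-\pi(F)|\le(\eps+\theta)N^d
\]
for every function $F(\sigma_S)$ that changes by at most $1$ when a spin is flipped.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta'$ be a small multiple of $\theta$. For a cube $W$ of large side $L\ge R/\theta'$ we have $\mu_W(|m_W-m^*|)\le\theta'$. Indeed, $\mu_W$ dominates the ergodic measure $\mu^+$, and $\mu_W(m_W)\to m^*$. Take a periodic array of such cubes separated by corridors of width $R$, and keep those made of non-exceptional sites of $S$. They cover all but $O(\theta'N^d)$ sites of $S$.

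Under $\pi$, let these cubes be independent with laws $\mu_W$, and let the other spins be $+1$. By FKG there is a coupling $\sigma_S\le\sigma'_S$ of $\mu$ and $\pi$. By the bounded differences inequality, $\pi(|F-\pi(F)|\ge\theta'N^d)\le e^{-2c_\theta N^d}$ for a suitable $c_\theta$ and every $F$ as in (b).

The function $\sum_B(M_{B\cap S}-m^*|B\cap S|)_+$ is increasing and changes by at most $2$ under a flip. Its $\pi$-mean is $O(\theta'N^d)$ when $K\ge L/\theta'$. Together with the same bound for $-\sigma$, this proves (a).

For (b), condition the coupling on $\sigma\in G$. With probability $1-o(1)$ we still have $|F(\sigma')-\pi(F)|\le\theta'N^d$ and $M_S(\sigma')\le m^*|S|+O(\theta'N^d)$. The number of sites where $\sigma$ and $\sigma'$ differ is then
\[
\tfrac12\big(M_S(\sigma')-M_S(\sigma)\big)\le(\eps+O(\theta'))N^d.
\]
Since $F$ has oscillation at most $|S|$, (b) follows.
\end{proof}

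Since $\mu_V(\sigma_x)\ge m^*$, part (a) gives a law of large numbers: if $\mu_V$ is regular on $S$, then
\begin{equation}\label{lln}
N^{-d}(M_S-m^*|S|)\to0\quad\text{in $\mu_V$-probability.}
\end{equation}

\subsection{Exchange of boundary conditions}

\begin{lem}\label{exchange}
Let $V=I\cup S\cup O$ be a partition with $\dist(I,O)\ge D\ge2R$. Let $\mu$ be a Gibbs measure on $V$, with couplings $\pm J_{xy}$ and arbitrary fields, which is regular on $S$. Let $\mu'=g\mu$ be a probability measure with $g=g(\sigma_O)$ and $|\log g|=O(N^{d-1})$. Fix $\eps>0$. Then for large $N$, every event $G\subset\{M_S\ge m^*|S|-\eps N^d\}$ and all functions $f_1,f_2\ge0$ of $\sigma_I$,
\[
\mu'(f_1;G)\,\mu(f_2;G)\le e^{C_0\eps N^d/D}\,\mu(f_1)\,\mu'(f_2),
\]
where $C_0$ depends only on $\beta$ and $J$.
\end{lem}

\begin{proof}
We may assume that $f_1,f_2\not\equiv0$. The probability measures $\nu_1\propto f_1\mu'$ and $\nu_2\propto f_2\mu$ are regular on $S$ with the same exceptional set. If one of them gives $G$ a probability below $e^{-c_\eps N^d}$, the claim follows from the bound on $g$. Assume that this is not the case.

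For $1\le i\le n=\lfloor D/2R\rfloor$ define disjoint layers in $S$, and functions on them, by
\[
\Sigma_i=\{x\in V:(i-1)R<\dist(x,I)\le iR\},\qquad
F_i=\log\frac{\mu(f_2\mid\sigma_{\Sigma_i})}{\mu(f_1\mid\sigma_{\Sigma_i})}.
\]
Given $\sigma_{\Sigma_i}$, the spins in $I$ and in $O$ are independent. Jensen's inequality therefore gives
\begin{align*}
\mu'(f_2)&=\mu'(f_1e^{F_i})\ge\mu'(f_1;G)\,e^{\nu_1(F_i\mid G)},\\
\mu(f_1)&=\mu(f_2e^{-F_i})\ge\mu(f_2;G)\,e^{-\nu_2(F_i\mid G)}.
\end{align*}
Multiply these and take the geometric mean over $i$. The sum $F=\sum_iF_i$ changes by at most $4\beta\sum_yJ_{0y}$ under a flip. By Lemma \ref{block}(b) with $\theta=\eps$, we have $|\nu_1(F\mid G)-\nu_2(F\mid G)|\le C\eps N^d$. As $n\ge D/4R$, the lemma follows.
\end{proof}

\subsection{Free energy of a flat cell}
For $\eta'\in\R^r$ and $V\subset\Lambda$ put $\Phi_V^{\eta'}=\beta\sum_{x\in V}(\eta^+_{x_d}-\eta'_{x_d})\sigma_x$, so that $\mu_N^{\eta'}\propto e^{-\Phi_\Lambda^{\eta'}}\mu_\Lambda$. Define
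\[
\gamma(\eta')=\beta\sum_{k=1}^r(\eta_k^+-\eta'_k)\int_0^1\langle\sigma_{ke_d}\rangle_s\,ds,
\]
where $\langle\cdot\rangle_s$ is the infinite volume $+$ state of the half-space with boundary field $(1-s)\eta^++s\eta'$.

A \emph{cell} is a closed cube $U\subset\R^d$ of some side $a$. To it we attach the set $V=\Lambda\cap NU$, an energy $\phi$ and a number $\gamma_U$. There are three types.
\begin{itemize}
\item A \emph{bulk cell} lies in the interior of $Q$ and has two faces orthogonal to a unit vector $n$. Here $\phi=2\beta\sum J_{xy}\sigma_x\sigma_y$, summed over the bonds in $V$ that cross the median hyperplane orthogonal to $n$, and $\gamma_U=\tau(n)$.
\item A \emph{wall cell} of sign $\pm$ is parallel to the axes, is centered on the bottom face of $Q$ and meets no other face. Here $\phi=\Phi_V^{\pm\eta}$ and $\gamma_U=\gamma(\pm\eta)$.
\item A \emph{face cell} is placed in the same way on another face of $Q$, with normal $n$. Here $\phi=2\beta\sum_{x\in V,\,y\notin\Lambda}J_{xy}\sigma_x$ and $\gamma_U=\tau(n)$.
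\end{itemize}
Given $\eps\in(0,1)$, let $I$ be the part of $V$ in the concentric cube of side $(1-\sqrt\eps)aN$. Let $O$ be the set of sites of $V$ within distance $R$ of $\Lambda\setminus V$, and put
\[
S=V\setminus(I\cup O),\qquad G=\{M_S\ge m^*|S|-\eps(aN)^d\}.
\]

\begin{lem}\label{flat}
For bulk and wall cells, both $\mu_V(e^{-\phi})$ and $\mu_V(e^{-\phi};G)$ equal
\[
\exp\big(-\gamma_U(aN)^{d-1}+o(N^{d-1})\big).
\]
For face cells this expression is an upper bound. Moreover, $N^{1-d}\log\mu_\Lambda(e^{-\Phi^\eta_\Lambda})\to-\gamma(\eta)$, the limit \eqref{Delta} equals $\gamma(-\eta)-\gamma(\eta)$, and $\Delta(\eta^+)\ge\tau(e_d)$.
\end{lem}

\begin{proof}
Let $\Psi=\exp((M_S-m^*|S|)/N)$. We claim that, up to errors $o(N^{d-1})$,
\begin{equation}\label{two}
\log\mu_V(e^{-\phi})\le-\gamma_U(aN)^{d-1}\le\log\frac{\mu_V(e^{-\phi}\Psi)}{\mu_V(\Psi)},
\end{equation}
where the second inequality is asserted for bulk and wall cells only.

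This implies the statements on cells. Indeed, $\mu_V(\Psi)\ge1$ by Jensen's inequality. On $G^c$ we have $\Psi\le e^{-\eps a^dN^{d-1}}$, so by \eqref{two} the contribution of $G^c$ to $\mu_V(e^{-\phi}\Psi)$ is negligible. By Lemma \ref{block}(a), so is that of $\{\Psi>e^{\theta N^{d-1}}\}$, for every $\theta>0$. The lower bound on $\mu_V(e^{-\phi};G)$ follows.

\emph{Wall cells.} Both logarithms in \eqref{two} have the form $-\int_0^1\nu_s(\phi)\,ds$. Here $\nu_s$ is the half-space measure in $V$ with $+$ boundary condition and boundary field $(1-s)\eta^+\pm s\eta$, with or without an extra field $1/N$ on $S$. Let $x_d\le r$, and let $x$ be at distance more than $L$ from the lateral sides of $V$. By FKG, $\nu_s(\sigma_x)$ is at least $\langle\sigma_x\rangle_s$. It is at most the corresponding expectation in the box of radius $L$ around $x$, with $+$ boundary condition and extra field $1/N$. Letting $N\to\infty$ and then $L\to\infty$, we obtain equalities in \eqref{two} by dominated convergence. The same argument applies to $V=\Lambda$. Since $Z_N^{-,\eta}=Z_N^{+,-\eta}$, it gives the formula for $\Delta$.

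\emph{Bulk cells.} Flipping the spins on one side of the hyperplane shows that $T(V)$ is a ratio $Z/Z'$ as after \eqref{gin}, in which $Z$ has the couplings across the hyperplane reversed. In particular $\mu_V(e^{-\phi})=T(V)e^{O(N^{d-2})}$. Let $T^h$ be this ratio with a field $h\ge0$ added to both systems. Sending the field to $+\infty$ outside a subset $V'\subset V$ gives
\begin{equation}\label{freeze}
T^h(V)\ge T(V')\exp\Big(-2\beta{\sum}'J_{xy}-2\sum_{x\in V'}h_x\Big),
\end{equation}
where $\sum'$ is over the crossing bonds that meet $V$ but not $V'$.

Take for $V'$ a union of parallelepipeds as in \eqref{tau}, with $L=H=\theta N$ and mutual distances above $R$. They can be chosen to cover the median section of $V$ up to an area $O(\theta N^{d-1})$, and their total volume is $O(\theta N^d)$. Then $T(V')$ factorizes. Taking $h=1_S/N$ and letting $\theta\to0$ after $N\to\infty$, we get the second inequality in \eqref{two}. For the first, apply \eqref{freeze} with $h=0$ to one large parallelepiped containing $V$. As its subset take the union of $V$ and of small parallelepipeds which almost cover the rest of the section.

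\emph{Face cells.} Up to a factor $e^{O(N^{d-2})}$, $\mu_V(e^{-\phi})$ equals $T(V)$ for the hyperplane along the face. By \eqref{freeze} it is at most $T(\Z^d\cap NU)e^{O(N^{d-2})}$, which we have just estimated. On the bottom face this argument gives $\gamma(-\eta^+)\ge\tau(e_d)$, while $\gamma(\eta^+)=0$.
\end{proof}

\begin{pro}\label{replace}
Let $\mu'=g\mu_V$ be a probability measure with $g=g(\sigma_O)$ and $|\log g|=O(N^{d-1})$. For large $N$, uniformly in $g$,
\begin{align}
\mu'(e^{-\phi};G)&\le\exp\big((-\gamma_U+C\sqrt\eps)(aN)^{d-1}\big)&&\text{for all cells},\label{remove}\\
\mu'(e^{-\phi})&\ge\exp\big((-\gamma_U-C\sqrt\eps)(aN)^{d-1}\big)\mu'(G)&&\text{for bulk and wall cells}.\label{insert}
\end{align}
\end{pro}

\begin{proof}
Let $\phi'$ be the sum of the terms of $\phi$ that involve only $\sigma_I$. Then $|\phi-\phi'|\le C\sqrt\eps(aN)^{d-1}$. Apply Lemma \ref{exchange} with $D=c\sqrt\eps\,aN$, first to $(f_1,f_2)=(e^{-\phi'},1)$ and then to $(1,e^{-\phi'})$. Lemma \ref{flat} and \eqref{lln} evaluate the factors that involve $\mu_V$.
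\end{proof}

\section{Renormalization}\label{renorm}
In this section we show that only profiles $u_E$, with $E$ of finite perimeter, can be produced at a cost of surface order.

\subsection{Oscillating fields}
Let $Z_\beta(h)$ be the partition function of $\mu_\Lambda$ with the additional weight $\exp(\sum_{x\in\Lambda}h_x\sigma_x)$. Let $\mathfrak m(\beta,\eps)$ be the magnetization of the infinite volume $+$ state in the uniform field $\eps\ge0$, and put
\[
q_\eps(\beta)=\int_0^1\mathfrak m(\beta,s\eps)\,ds .
\]
This quantity is nondecreasing in $\beta$ and tends to $q_0(\beta)=m^*(\beta)$ as $\eps\to0$. Let $\|h\|_*$ be the least constant such that
\[
\Big|\sum_xh_xz_x\Big|\le\|h\|_*\sum_{xy}J_{xy}|z_x-z_y|\qquad\text{for all }z:\Z^d\to\R.
\]
Since the bonds connect $\Z^d$, the sum on the right dominates a multiple of the nearest neighbor total variation of $z$.

\begin{lem}\label{osc}
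Let $\beta_c<\beta'<\beta$ and $\eps\ge0$. Suppose that $h'_x\ge\max(|h_x|,\eps)$ on $\Lambda$ and that $\|h\|_*\le(\beta-\beta')m^*(\beta')$. Then
\[
\log Z_\beta(h)\le\log Z_\beta(h')-q_\eps(\beta')\sum_{x\in\Lambda}h'_x.
\]
\end{lem}

\begin{proof}
Put $\beta_s=\beta'+s(\beta-\beta')$ and $f(s)=\log Z_{\beta_s}(sh')-\log Z_{\beta_s}(sh)$, so that $f(0)=0$. Let $a_x$ and $b_x$ be the means of $\sigma_x$ at $\beta_s$ in the fields $sh$ and $sh'$. Set $z_x=a_x/b_x\in[-1,1]$, with $z=1$ outside $\Lambda$. We have $b_x\ge b:=\mathfrak m(\beta',s\eps)\ge m^*(\beta')$. By \eqref{gin},
\begin{align*}
f'(s)&\ge(\beta-\beta')\sum_{xy}J_{xy}b_xb_y|z_x-z_y|+\sum_xb_x(h'_x-h_xz_x)\\
&\ge b\Big((\beta-\beta')\,b\sum_{xy}J_{xy}|z_x-z_y|-\sum_xh_xz_x\Big)+b\sum_xh_x'\ \ge\ b\sum_xh'_x.
\end{align*}
Integrate over $s\in[0,1]$.
\end{proof}

\subsection{From microscopic to macroscopic blocks}
In this subsection $N$, $L$, $L'$ and $1/\rho$ are powers of $2$.

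\begin{pro}\label{pure}
Let $\delta,\lambda>0$. For every sufficiently small $\rho$ and all large $N$,
\[
\mu_\Lambda\big(\|\cM_{\rho N}\|_2^2\le m^{*2}-\delta\big)\le e^{-\lambda N^{d-1}}.
\]
\end{pro}

\begin{proof}
\emph{Step 1: two scales.} Let $L<L'\le N$ and $\eps>0$. We have
\[
\tfrac12\eps N^d\|\cM_L-\cM_{L'}\|_1=\max_s\sum_xh^s_x\sigma_x,\qquad h^s=\tfrac12\eps(s-\bar s).
\]
Here $s$ runs over the $2^{(N/L)^d}$ sign patterns that are constant on $L$-blocks, and $\bar s$ is the average of $s$ over $L'$-blocks. Clearly $|h^s|\le\eps$, and Poincar\'e's inequality gives $\|h^s\|_*\le C\eps L'$.

The logarithm of a partition function in a uniform field differs from $N^d$ times the pressure by at most $CN^{d-1}$. Hence $\log(Z_\beta(\eps)/Z_\beta(0))\le\eps q_\eps(\beta)N^d+CN^{d-1}$. Apply Lemma \ref{osc} with $h'\equiv\eps$, Chebyshev's inequality and a union bound. Provided that $C\eps L'\le(\beta-\beta')m^*(\beta')$, we get for every $\theta>0$
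\begin{equation}\label{scale}
\mu_\Lambda\Big(\tfrac12\|\cM_L-\cM_{L'}\|_1\ge q_\eps(\beta)-q_\eps(\beta')+\theta\Big)\le\exp\big(-(\eps\theta-L^{-d})N^d+CN^{d-1}\big).
\end{equation}

\emph{Step 2: almost every $\beta$.} Put $\eps_L=L^{-3/2}$ and $d_L(\beta)=q_{\eps_L}(\beta)-q_{\eps_L}(\beta-L^{-1/3})$. Since $q_\eps$ is monotone with values in $[0,1]$, the integral of $d_L$ over $(\beta_c,\infty)$ is at most $L^{-1/3}$. Therefore $\sum_Ld_L(\beta)<\infty$ for almost every $\beta$, the sum being over large dyadic $L$. Fix such a $\beta$.

Use \eqref{scale} with $L'=2L$, $\eps=\eps_L$, $\beta'=\beta-L^{-1/3}$ and $\theta=2L^{-1/10}$, for all $L_0\le L\le N^{3/5}$. This is allowed when $L_0$ is large, and $\eps\theta-L^{-d}\ge L^{-8/5}\ge N^{-24/25}$. Let $L_1$ be the first power of $2$ above $N^{3/5}$. Summing over $L$, with $L_0$ large enough, we find that $\|\cM_{L_0}-\cM_{L_1}\|_1\le\delta$ outside an event of probability $\exp(-\frac12N^{d-24/25})$.

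Next fix $\beta'<\beta$ with $m^*(\beta)-m^*(\beta')<\delta/4$. Use \eqref{scale} with $L=L_1$, $L'=\rho N$, $\eps=\lambda'/N$ and $\theta=\delta/4$, where $\lambda'$ is large and then $\rho$ is small. As $d\ge2$, we have $(N/L_1)^d=o(N^{d-1})$. Hence $\|\cM_{L_1}-\cM_{\rho N}\|_1\le\delta$ outside an event of probability $e^{-2\lambda N^{d-1}}$.

It remains to treat the fixed scale $L_0$. An $L_0\Z^d$-periodic Gibbs state is absolutely continuous with respect to the average of its translates. By Raoufi's theorem and the extremality of $\mu^\pm$, it is a mixture of $\mu^+$ and $\mu^-$. It thus gives $m_B^2$ a mean of at least $m^{*2}$, for an $L_0$-block $B$. Empirical fields of Gibbs measures obey a volume order large deviation bound, whose rate vanishes only at invariant Gibbs states \cite[Chapter 15]{Ge}. Applied to the group $L_0\Z^d$, this shows that $\|\cM_{L_0}\|_2^2\ge m^{*2}-\delta$ up to a probability exponentially small in $N^d$.

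Together the three estimates give $\|\cM_{\rho N}\|_2^2\ge m^{*2}-5\delta$. This proves the proposition at $\beta$.

\emph{Step 3: every $\beta$.} By continuity of $m^*$, there is $\beta'<\beta$ covered by Step 2 with $m^*(\beta')^2\ge m^{*2}-\delta$. Let $\alpha=\lambda N^{d-1}/\delta$. The variable $Y=\|\cM_{\rho N}\|_2^2$ is a polynomial in the spins with nonnegative coefficients. By \eqref{gin}, $\mu_\Lambda(e^{-\alpha Y})/\mu_\Lambda(e^{\alpha Y})$ is nonincreasing in the inverse temperature. Step 2, Jensen's inequality and Lemma \ref{block}(a) give, respectively,
\[
\mu_{\Lambda,\beta'}(e^{-\alpha Y})\le2e^{-\alpha(m^{*2}-2\delta)},\quad
\mu_{\Lambda,\beta'}(e^{\alpha Y})\ge e^{\alpha(m^{*2}-\delta)},\quad
\mu_{\Lambda,\beta}(e^{\alpha Y})\le2e^{\alpha(m^{*2}+\delta)}.
\]
Hence $\mu_{\Lambda,\beta}(e^{-\alpha Y})\le4e^{-\alpha(m^{*2}-4\delta)}$, and $\mu_{\Lambda,\beta}(Y\le m^{*2}-6\delta)\le4e^{-2\lambda N^{d-1}}$.
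\end{proof}

\subsection{Profiles of finite cost}

\begin{pro}\label{bv}
Let $u\in\cX$ and $\lambda\ge0$. Suppose that $\limsup_NN^{1-d}\log\mu_N^\eta(u_N\in\cV)\ge-\lambda$ for every neighborhood $\cV$ of $u$. Then $u=u_E$ for a set $E$ with $\Per(E)\le C(\lambda+1)$.
\end{pro}

\begin{proof}
At the price of replacing $\lambda$ by $\lambda+C$, we may replace $\mu_N^\eta$ by $\mu_\Lambda$, or by $\mu_{\Lambda_{N'}}$ with $N'\in[N,2N)$ a power of $2$. Lemma \ref{block}(a) gives $|u|\le m^*$.

Suppose that $\zeta=\int(m^{*2}-u^2)>0$, and divide $\Lambda_{N'}$ into blocks $B$ of side $\rho N'$. If $u_N$ is close enough to $u$, then by Jensen's inequality the blocks contained in $\Lambda_N$ contribute at least $2^{-d}(\zeta-3d\rho)$ to $\sum_B\rho^d(m^{*2}-m_B^2)$. By Lemma \ref{block}(a), the other blocks contribute at least $-\rho$, up to a probability exponentially small in $N^d$. For small $\rho$ this contradicts Proposition \ref{pure}. Thus $u=u_E$ for some measurable $E$.

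Fix $\beta'\in(\beta_c,\beta)$ and put $m'=m^*(\beta')$. Let $e$ be a coordinate vector, $\rho\in(0,1)$ and $n=\lfloor\rho N\rfloor$. Let $\psi$ be continuous, with $|\psi|\le1$ and with support in the interior of $Q\cap(Q-\rho e)$. The field
\[
h_x=\frac cn\Big(\psi\Big(\frac xN\Big)-\psi\Big(\frac{x-ne}N\Big)\Big)
\]
satisfies $\|h\|_*\le(\beta-\beta')m'$ for a small $c$ independent of $\rho$ and $\psi$. Lemma \ref{osc} with $h'=|h|$, followed by Lemma \ref{block}(a), gives
\[
\log\mu_\Lambda\big(e^{\sum h_x\sigma_x}\big)\le(m^*-m')\sum|h_x|+o(N^{d-1}).
\]
Restricting the expectation to small neighborhoods of $u$, we obtain
\[
\frac c\rho\Big(\int\psi(y)\big(u(y)-u(y+\rho e)\big)dy-2(m^*-m')\int|\psi|\Big)\le\lambda+C.
\]
Let $\psi$ tend in $\mathbb L_1$ to $(u-u(\cdot+\rho e))/2m^*$ on $Q\cap(Q-\rho e)$. It follows that $u(y)\ne u(y+\rho e)$ on a volume of at most $(\lambda+C)\rho/2cm'$. As $\rho$ and $e$ are arbitrary, the perimeter bound follows.
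\end{proof}

\section{Large deviations}\label{ld}

\subsection{Approximation results}
A \emph{pattern} on a cell $U$ is a function $s:U\cap Q\to\{\pm1\}$ of the following kind. On a bulk cell it is $+1$ on one side of the median hyperplane and $-1$ on the other. On a wall cell it equals the sign of the cell. On a face cell it equals $-1$.

\begin{lem}\label{approx}
Let $E\subset Q$ have finite perimeter.
\begin{enumerate}
\item[(a)] There are polyhedral sets $F_j\subset Q$, at positive distance from the top and lateral faces, with $|F_j\triangle E|\to0$ and $\cW(F_j)\to\cW(E)$.
\item[(b)] For every $\eps>0$ there are finitely many disjoint cells $U_i$, with sides $a_i$ and patterns $s_i$, such that $u_E=m^*s_i$ on $U_i\cap Q$ outside a volume $\eps a_i^d/4$, the wall cells cover the bottom face up to an area $\eps$, and
\[
\sum_ia_i^{d-1}\le2(\Per(E)+1),\qquad\sum_i\gamma_{U_i}a_i^{d-1}\ge\cW(E)+\gamma(\eta)-\eps.
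\]
\end{enumerate}
\end{lem}

\begin{proof}
(a) Contract $E$ slightly toward the center of the bottom face, and add its mirror image in $\cP$. The resulting set has no perimeter on $\cP$. Approximate it, within a small neighborhood, by polyhedral sets whose perimeters converge \cite[Chapter 13]{Ma}, and intersect these with $\{x_d>0\}$. The convergence is strict in the open half-space. The first term of \eqref{W} then converges by Reshetnyak's continuity theorem, and the second by continuity of the trace \cite[Theorems 2.39 and 3.88]{AFP}.

(b) At each point of $\partial^*E$, the blow-ups of $E$ and of its perimeter measure converge to a half-space and to its surface measure. At almost every point of a face of $Q$, either $E$ has density $0$, or the point lies in $\partial^*E$ with the normal of that face \cite[Section 3.5]{AFP}. Let $\nu$ be $\cH^{d-1}$ restricted to the union of $\partial^*E$ and the bottom face. Then $\nu$-almost every point is the center of cells of a fixed type and orientation, of all small sides $a$, which satisfy the volume condition and have $\nu(U)/a^{d-1}\to1$. By Lemma \ref{flat}, $\cW(E)+\gamma(\eta)$ is the $\nu$-integral of the corresponding value $\gamma_U$. Restrict to Lebesgue points of this integrand and apply the Besicovitch--Morse covering theorem \cite[Chapter 1]{FL}.
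\end{proof}

\subsection{The lower bound}

\begin{pro}\label{lower}
If $E\subset Q$ has finite perimeter and $\cV$ is a neighborhood of $u_E$, then
\[
\liminf_{N\to\infty}N^{1-d}\log\mu_N^\eta(u_N\in\cV)\ge-\cW(E).
\]
\end{pro}

\begin{proof}
We may take $E$ polyhedral as in Lemma \ref{approx}(a). Let $s_x=-1$ on $NE$ and $s_x=1$ elsewhere. The change of variables $\sigma\mapsto s\sigma$ gives
\[
\mu_\Lambda\big(e^{-\Phi^\eta_\Lambda};u_N\in\cV\big)=\mu_\Lambda\big(e^{-\Phi};u_N(s\sigma)\in\cV\big),
\]
where
\[
\Phi=2\beta\sum_{xy\subset\Lambda,\ s_x\ne s_y}J_{xy}\sigma_x\sigma_y+\beta\sum_{x\in\Lambda}(\eta^+_{x_d}-s_x\eta_{x_d})\sigma_x .
\]
Cover the facets of $E$ and the rest of the bottom face, up to an area $\eps$, by the median sections of disjoint bulk and wall cells of side $a\le\eps$. Wall cells have sign $-$ under $E$ and sign $+$ elsewhere. With constants depending on $E$,
\[
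\Phi=\sum_i\phi_i+O(\eps N^{d-1}),\qquad\sum_i\gamma_{U_i}a^{d-1}=\cW(E)+\gamma(\eta)+O(\eps),
\]
and the cells have total volume $O(\eps)$.

Let $\cA$ be the event that $u_N(s\sigma')\in\cV$ for every $\sigma'$ that agrees with $\sigma$ outside the cells. For small $\eps$, \eqref{lln} gives $\mu_\Lambda(\cA\cap\bigcap_iG_i)\to1$. Apply \eqref{insert} in one cell after another, conditionally on the spins outside it. This yields
\[
\mu_\Lambda\big(e^{-\sum\phi_i};\cA\big)\ge\exp\big(-(\cW(E)+\gamma(\eta)+O(\sqrt\eps))N^{d-1}\big)\,\mu_\Lambda\Big(\cA\cap\bigcap_iG_i\Big).
\]
Divide by $\mu_\Lambda(e^{-\Phi_\Lambda^\eta})$ and let $\eps\to0$.
\end{proof}

\subsection{The upper bound}

\begin{pro}\label{upper}
If $E\subset Q$ has finite perimeter, then, with $\cV$ running over the neighborhoods of $u_E$,
\[
\inf_\cV\ \limsup_{N\to\infty}N^{1-d}\log\mu_N^\eta(u_N\in\cV)\le-\cW(E).
\]
\end{pro}

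\begin{proof}
Take the cells of Lemma \ref{approx}(b). If $\cV$ is small and $N$ is large, then $u_N\in\cV$ implies $s_i\sigma\in G_i$ for every $i$. Fix the spins outside $V_i$. In the variables $s_i\sigma$, the weight inside $V_i$ is proportional to $e^{-\phi_i}g\,\mu_{V_i}$, with $g$ as in Proposition \ref{replace}. By \eqref{remove}, we may drop both the constraint $G_i$ and the factor $e^{-\phi_i}$ from the partition function, provided that we multiply it by $\exp((-\gamma_{U_i}+C\sqrt\eps)(a_iN)^{d-1})$. Doing so in each cell gives
\[
Z_N^{+,\eta}\,\mu_N^\eta(u_N\in\cV)\le\exp\big(-(\cW(E)+\gamma(\eta)-O(\sqrt\eps))N^{d-1}\big)\,\widetilde Z .
\]
Here $\widetilde Z$ is the partition function of a system with couplings $\pm J_{xy}$. Its boundary field is $\pm\eta^+$ in the wall cells, and $\eta$ on the remaining $O(\eps N^{d-1})$ sites near the wall. Replace the latter by $\eta^+$, and then replace all couplings and fields by their absolute values. This shows that $\widetilde Z\le e^{C\eps N^{d-1}}Z_N^{+,\eta^+}$. Since $Z_N^{+,\eta}/Z_N^{+,\eta^+}=\mu_\Lambda(e^{-\Phi_\Lambda^\eta})$, the claim follows.
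\end{proof}

As $\cX$ is compact, Propositions \ref{bv}, \ref{lower} and \ref{upper} prove the large deviation principle of Theorem \ref{A}. They also show that $\cI$ is lower semicontinuous, so that (WP) has solutions.

\subsection{Properties of the functional}

\begin{lem}\label{geom}
\begin{enumerate}
\item[(a)] We have $\Per(E)\le C(\cW(E)+1)$ for $E\subset Q$. Also $\min\tau>0$, $|\Delta|\le\tau(e_d)$ and $\Delta(\eta^+)=\tau(e_d)$. If $\Delta>-\tau(e_d)$, then $\cW(F)\ge c|F|^{(d-1)/d}$ for all bounded $F\subset\{x_d\ge0\}$.
\item[(b)] Given $\lambda,v_0>0$, there are $\delta_0,C_1>0$ with the following property. If $E\subset Q$, $\cW(E)\le\lambda$, $v_0\le|E|\le1-v_0$ and $|\iota|\le\delta_0$, then some $E'\subset Q$ agrees with $E$ near $\partial Q$ and satisfies $|E'|=|E|+\iota$ and $\cW(E')\le\cW(E)+C_1|\iota|$.
\item[(c)] If $\Delta>-\tau(e_d)$, there is $\rho_0=\rho_0(m)>0$ such that $|E\cap B(x,\rho)|\ge c\rho^d$ for every solution $E$ of \textup{(WP)}, every $x\in\overline E$ and every $\rho\le\rho_0$.
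\end{enumerate}
\end{lem}

\begin{proof}
(a) The perimeter bound follows from Propositions \ref{bv} and \ref{lower}. Applied to many thin parallel slabs, it gives $\tau\ge1/C$. Proposition \ref{lower} also shows that $\cW\ge0$. For a thin film on the bottom face this gives $\Delta\ge-\tau(e_d)$. The opposite bound follows from $\Delta(-\eta)=-\Delta(\eta)$, and then Lemma \ref{flat} gives the value of $\Delta(\eta^+)$.

By the divergence theorem and the convexity of $\tau$, the first term of $\cW(F)$ is at least $\tau(e_d)\cH^{d-1}(\partial^*F\cap\cP)$. If $\Delta>-\tau(e_d)$, it follows that $\cW(F)\ge c\Per(F)$, and the isoperimetric inequality applies.

(b) The sets in question form a compact family in $\mathbb L_1$. So there are finitely many smooth vector fields, compactly supported in the interior of $Q$, such that each $E$ satisfies $\int_E\operatorname{div}X>1$ for one of them. Let $E_s$ be the image of $E$ under the flow of $X$ at time $s$. Uniformly in $E$, we have $|E_s|=|E|+s\int_E\operatorname{div}X+O(s^2)$. Since $\tau$ is Lipschitz, we also have $\cW(E_s)=\cW(E)+O(|s|)$. Choose $s$ by the intermediate value theorem.

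(c) Let $B=B(x,\rho)$ be a Euclidean ball and $f(\rho)=|E\cap B|>0$. Apply (b) to a solution of (WP) of volume $|E\setminus B|$. For small $\rho$ this gives $\cW(E)\le\cW(E\setminus B)+C_1f(\rho)$. For almost every $\rho$ we also have $\cW(E\setminus B)+\cW(E\cap B)\le\cW(E)+Cf'(\rho)$. By (a), $cf^{(d-1)/d}\le C_1f+Cf'$. For small $\rho$ the term $C_1f$ is absorbed by the left side, and we integrate.
\end{proof}

\section{The proofs}\label{proofs}
Write $p(k)=\mu_N^\eta(M_\Lambda=k)$. For a cube $B\subset\Lambda$, let $\nu_B^\xi$ be the law of $\sigma_B$ under $\mu_N^\eta$, given the spins $\xi$ in $\Lambda\setminus B$. If $B$ lies above the layer $x_d=r$, this is a bulk measure $\mu_B^\xi$.

\subsection{Displacement of an interface}

\begin{lem}\label{move}
Let $m_1<m^*$. There are $\delta_1,C_2>0$ such that the following holds for $0<\delta\le\delta_1$ and $\ell\ge\ell_0(\delta)$. For a cube $B$ of side $\ell$, every $\xi$, every $|k|\le m_1\ell^d$ and every $|j|\le\delta\ell^d$,
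\[
\mu_B^\xi(M_B=k)\le e^{C_2\delta\ell^{d-1}}\,\mu_B^\xi\big(|M_B-k-j|\le\delta\ell^d/4\big).
\]
\end{lem}

\begin{proof}
Take $B=\Lambda_\ell$, and suppose that the inequality fails along a sequence $\ell\to\infty$ with data $\xi,k,j$. Pass to a subsequence along which $k/\ell^d$, $j/\ell^d$ and the law of $u_\ell$ under $\mu_B^\xi(\,\cdot\mid M_B=k)$ converge. Let $u$ be in the support of the limiting law. Every neighborhood $\cV$ of $u$ then satisfies, for large $\ell$,
\begin{equation}\label{support}
\mu_B^\xi(u_\ell\in\cV)\ge c(\cV)\,\mu_B^\xi(M_B=k),\qquad c(\cV)>0.
\end{equation}

The density of $\mu_B^\xi$ with respect to $\mu_B$ is $e^{O(\ell^{d-1})}$. By Proposition \ref{lower} applied to a slab, the probability on the right side of the lemma is at least $e^{-C\ell^{d-1}}$, with $C$ independent of $\delta$. Since the inequality fails, the same holds for the left side. By \eqref{support}, $u=u_E$ with $\cW(E)\le C$, and $\int u_E=\lim k/\ell^d$. Lemma \ref{geom}(b) provides a set $E'$, equal to $E$ near $\partial Q$, with
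\[
\int u_{E'}=\lim\frac{k+j}{\ell^d},\qquad\cW(E')\le\cW(E)+C'\delta,
\]
where $C'$ depends on $m_1$ but not on $\delta$.

Let $Q_\zeta=[\zeta,1-\zeta]^d$ and $\cA=\{\|(u_\ell-u_E)1_{Q_\zeta}\|_w<\zeta\}$, and define $\cA'$ likewise with $E'$. On $\cA$ we have $\|u_\ell-u_E\|_w\le(4d+1)\zeta$, and similarly on $\cA'$. We can thus fix $\zeta$ so small that $E=E'$ outside $Q_\zeta$ and, for large $\ell$,
\[
\mu_B(\cA)\le e^{-(\cW(E)-\delta)\ell^{d-1}},\qquad\cA'\subset\{|M_B-k-j|\le\delta\ell^d/4\}.
\]

Let $I$ be the set of sites that determine $u_\ell$ on $Q_\zeta$. Let $O$ be the sites within distance $R$ of $B^c$, and let $S$ be the rest of $B$. Given $\eps>0$, choose a finite union of cubes $F$ with $|E\triangle F|\le\eps/4$. Put $s=-1$ on $\ell F$ and $s=1$ elsewhere. The event
\[
G=\Big\{\sum_{x\in S}s_x\sigma_x\ge m^*|S|-\eps\ell^d\Big\}
\]
occurs whenever $u_\ell$ is close enough to $u_E$ or to $u_{E'}$. The law of $s\sigma$ is regular on $S$, so Lemma \ref{exchange} gives
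\[
\mu_B^\xi(\cA\cap G)\,\mu_B(\cA'\cap G)\le e^{2C_0\eps\ell^{d-1}/\zeta}\,\mu_B(\cA)\,\mu_B^\xi(\cA').
\]
Take $\eps=\delta\zeta/2C_0$. The first factor on the left is bounded below by \eqref{support}. The second is at least $e^{-(\cW(E')+\delta)\ell^{d-1}}$ by Proposition \ref{lower}. We obtain the inequality of the lemma with $C_2=C'+4$, a contradiction.
\end{proof}

\subsection{The canonical constraint and the proof of Theorem \ref{A}}
We first show that for every $\theta>0$ there is $\rho>0$ such that, for large $N$,
\begin{equation}\label{crude}
p(k)\le\exp\big(\theta|k-k_N|^{(d-1)/d}+C\log^2N\big)\,p(k_N)\qquad\text{if }|k-k_N|\le\rho N^d.
\end{equation}
Let $m_1=(|m|+m^*)/2$ and $\delta\le\delta_1$. Put $j=k_N-k$ and $\ell=\lceil(|j|/\delta)^{1/d}\rceil$. Assume first that $|j|\ge j_0(\delta)$, where $j_0$ is so large that $\ell\ge\ell_0(\delta)$, $\delta\ell^d\le2|j|$ and $2/\ell\le m_1$.

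If $\rho$ is small, every configuration with $M_\Lambda=k$ contains a cube $B$ of side $\ell$, above layer $r$, with $|m_B|\le m_1$. Indeed, disjoint cubes of this size almost fill $\Lambda$, so one of them has $m_B\le m_1$ and one has $m_B\ge-m_1$. Slide the first to the second; a unit step changes $m_B$ by at most $2/\ell$.

Sum over the position of $B$, condition on the spins outside it, and apply Lemma \ref{move}. This gives
\[
p(k)\le N^{2d}\exp\big(2C_2\delta^{1/d}|j|^{(d-1)/d}\big)\max_{|k'-k_N|\le|j|/2}p(k').
\]
After at most $d\log_2N$ iterations the distance to $k_N$ is below $j_0$. We close the remaining gap by flipping single spins, each flip costing a factor of at most $CN^d$. The exponents are bounded by a geometric series, so \eqref{crude} follows for small $\delta$.

\begin{proof}[Proof of \eqref{local}]
The upper bound follows from the large deviation principle. For the lower bound, the same principle shows that for every $\rho>0$ some $k$ with $|k-k_N|\le\rho N^d$ has $p(k)\ge\exp(-(w(m)+o(1))N^{d-1})$. Apply \eqref{crude} and let $\rho\to0$. This completes the proof of Theorem \ref{A}.
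\end{proof}

\begin{pro}\label{transfer}
For every $\theta>0$ there are $\ell_1,\rho>0$ such that, for large $N$ and $\ell_1\le\ell\le\rho N$,
\begin{equation}\label{window}
\mu_N^\eta\big(|M_\Lambda-k_N|\le2\ell^d\big)\le e^{\theta\ell^{d-1}}p(k_N).
\end{equation}
Consequently, if an event $\cA$ depends only on the spins in a cube $B$ of side $\ell$, then
\begin{equation}\label{quasi}
\bP_N(\cA)\le e^{\theta\ell^{d-1}}\max_\xi\nu_B^\xi(\cA).
\end{equation}
\end{pro}

\begin{proof}
If $2\ell^d\ge N^{1/4}$, then \eqref{window} follows from \eqref{crude}. For smaller $\ell$ it suffices to show that $p(k)\le2p(k_N)$ when $|k-k_N|\le N^{1/4}$. We may assume that $p(k)\ge p(k_N)$, which is at least $e^{-CN^{d-1}}$ by \eqref{local}.

We use the classical device of extracting a Bernoulli part. Choose $cN^d$ sites at mutual distance above $R$. Given all other spins, their spins are independent and take each value with probability at least $c$. Each can therefore be sampled by using a fair coin with probability $c$, independently of everything else, and a residual law otherwise. Outside an event of probability $e^{-c'N^d}$, at least $n=\lfloor c'N^d\rfloor$ fair coins are used. Hence
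\[
p=p_1*b_n+p_2,
\]
where $b_n$ is the law of a sum of $n$ fair signs, $p_1$ is a subprobability, and $0\le p_2\le e^{-c'N^d}$. The terms $p_1(k-s)b_n(s)$ with $|s|>N^{d-1/3}$ contribute at most $2e^{-cN^{d-2/3}}=o(p(k))$. For the other terms, $b_n(s+k_N-k)/b_n(s)=\exp(O(N^{1/4-1/3}))$. Thus $p(k_N)\ge(1-o(1))p(k)$, and \eqref{window} is proved.

Finally,
\[
\{M_\Lambda=k_N\}\subset\{|M_{\Lambda\setminus B}-k_N|\le\ell^d\}\subset\{|M_\Lambda-k_N|\le2\ell^d\}.
\]
The middle event depends only on the spins outside $B$, which gives \eqref{quasi}.
\end{proof}

\subsection{Propagation of a phase to smaller scales}
Let $A\ge4$ be an integer, and let $B'\subset\Lambda$ be a cube of side $\ell$ with $r\le\ell\le N/(A+1)$. An \emph{$A$-parent} of $B'$ is a cube $B\subset\Lambda$ of side $A\ell$ with two properties: it contains all sites of $\Lambda$ within distance $A\ell/4$ of $B'$, and it either rests on the wall or lies above layer $r$. Such a cube always exists.

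The measure $\nu_B^+$ is a translate of $\mu_{A\ell}^\eta$ or of $\mu_{A\ell}^{\eta^+}$, so Theorem \ref{A} applies to it. By compactness, the resulting upper bounds are uniform in the position of $B'$ within $B$. For $b>0$ put
\[
G_b=\{M_{B\setminus B'}\ge m^*|B\setminus B'|-b\ell^d\}.
\]
Apply Lemma \ref{exchange} with $I=B'$, with $O$ the sites of $B$ within distance $R$ of $\Lambda\setminus B$, and with $D=A\ell/5$. For fixed $A,b$ and large $\ell$, for all $\xi$ and all events $\cA$ depending on $\sigma_{B'}$, we get
\begin{align}
\nu_B^\xi(\cA\cap G_b)\,\nu_B^+(G_b)&\le e^{Cb\ell^{d-1}/A}\,\nu_B^+(\cA),\label{in}\\
\nu_B^\xi(G_b)\,\nu_B^+(\cA\cap G_b)&\le e^{Cb\ell^{d-1}/A}\,\nu_B^\xi(\cA).\label{out}
\end{align}
The constant $C$ does not depend on $A$ or $b$.

Say that the sign $+$ is \emph{stable} in $B$ unless $B$ rests on the wall and $\Delta=-\tau(e_d)$. Say that the sign $-$ is stable in $B$ if $B$ is at distance more than $R$ from the top and lateral sides of $\Lambda$, unless $B$ rests on the wall and $\Delta=\tau(e_d)$. If $+$ is stable, the rate function of $\nu_B^+$ vanishes only at the constant $m^*$, by Lemma \ref{geom}(a). In that case $\nu_B^+(G_b)\to1$.

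\begin{lem}\label{decay}
There is $c_1>0$ such that the following holds for all small $\delta$ and $\ell\ge\ell_2(\delta)$. If the sign $\pm$ is stable in a $4$-parent $B$ of $B'$, then for every $\xi$,
\[
\nu_B^\xi\big(\pm m_B\ge m^*-\delta>\pm m_{B'}\big)\le\exp\big(-c_1\delta^{(d-1)/d}\ell^{d-1}\big).
\]
\end{lem}

\begin{proof}
Flipping all spins and $\eta$ reduces the claim to the sign $+$. Let $\cA=\{m_{B'}<m^*-\delta\}$. The event of the lemma is contained in $\cA\cap G_b$ with $b=4^d\delta$. A crystal that realizes $\cA$ has volume at least $\delta\ell^d/2$. By Theorem \ref{A} and Lemma \ref{geom}(a), $\nu_B^+(\cA)\le\exp(-c\delta^{(d-1)/d}\ell^{d-1})$. The factor lost in \eqref{in} is at most $2e^{C\delta\ell^{d-1}}$, and $C\delta\le\frac12c\delta^{(d-1)/d}$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
Consider the profiles at distance at least $\theta$ from all solutions of (WP) and with $|\int u-m|\le\theta'$. They form a compact set, on which $\min\cI>w(m)$ if $\theta'$ is small. Theorem \ref{A} therefore gives
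\begin{equation}\label{weak}
\|u_N-u_{E_N}\|_w\to0\quad\text{in $\bP_N$-probability.}
\end{equation}
It follows that $\int\psi\,(u_N-u_{E_N})\to0$ uniformly over $\psi$ in any compact subset of $\mathbb L_1$.

(i) With $s=u_{E_N}/m^*$ we have
\[
\|\cM_K-u_{E_N}\|_1\le2\int(|\cM_K|-m^*)_++\int s\,(u_{E_N}-u_N)+\int s\,(u_N-\cM_K).
\]
The first term is small for all $K\ge K_0$ by Lemma \ref{block}(a), since $p(k_N)\ge e^{-CN^{d-1}}$. The solutions of (WP) have bounded perimeter. So the second term tends to zero by \eqref{weak}, and the third is $O(K/N)$ by Poincar\'e's inequality for $s$.

(ii) We may assume that $\delta$ is small. We prove (ii) with
\begin{equation}\label{K0}
K_0=C_3\delta^{-1/d},
\end{equation}
where $C_3$ does not depend on $\delta$. Consider the cubes $B'$ with side $\ell$ between $K_0(\log N)^{1/(d-1)}$ and $\rho N/4$, and fix a $4$-parent for each. Call $B'$ \emph{bad} if $|m_{B'}|>m^*+\delta$, or if the event of Lemma \ref{decay} occurs for a stable sign. Take $\rho<\eps/2$ small enough. By Lemma \ref{block}(a), Lemma \ref{decay} and \eqref{quasi},
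\[
\bP_N(B'\text{ is bad})\le\exp\big(-\tfrac12c_1\delta^{(d-1)/d}\ell^{d-1}\big)\le N^{-d-2}
\]
if $C_3$ is large. With probability tending to one, no cube is bad. By \eqref{weak}, we may also assume that (ii) holds, with $\eps/2$ in place of $\eps$, for all cubes of side above $\rho N/4$.

Let $B_0$ be a smaller cube as in (ii), with $\dist(B_0/N,E_N^-)\ge\eps$. Form its successive parents $B_0\subset B_1\subset\dots\subset B_n$, until the side lies in $(\rho N/4,\rho N]$. After rescaling, all of them are at distance at least $\eps/2$ from $E_N^-$. Hence the sign $+$ is stable in each, and $m_{B_n}\ge m^*-\delta$. Since no cube is bad, this inequality passes from $B_{i+1}$ to $B_i$, and finally $|m_{B_0}-m^*|\le\delta$. The same argument applies to the sign $-$, which is stable in cubes far from $E_N^+$.\qed

\subsection{Proof of Theorem \ref{C}}
For a cube $B'$ of side $K$ with $A$-parent $B$, put $\cA=\{m_{B'}\le t\}$. Fix $b>1$ so large that $K\ge C_3(b-1)^{-1/d}(\log N)^{1/(d-1)}$ for large $N$. We will choose $A$ large after $b$.

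By \eqref{K0}, Theorem \ref{B}(ii) with $\delta=(b-1)A^{-d}$ applies to cubes of side $AK$. Moreover, $m_B\ge m^*-\delta$ implies $G_b$. Thus, with probability tending to one,
\begin{equation}\label{allG}
G_b\text{ occurs for every pair }(B',B)\text{ with }\dist(B'/N,\overline{E_N})\ge\eps/2.
\end{equation}

(i) Let $\bar w=w_{\rm s}$ if $B$ rests on the wall, and $\bar w=w_{\rm b}$ otherwise. Theorem \ref{A} and the identity $\Delta(\eta^+)=\tau(e_d)$ give $\nu_B^+(\cA)\le\exp(-(\bar w-o(1))K^{d-1})$. Given $\theta>0$, take $A$ large. Then \eqref{in} and \eqref{quasi} yield $\bP_N(\cA\cap G_b)\le\exp(-(\bar w-\theta)K^{d-1})$. Fix one parent for each $B'$. The probability that $\cA\cap G_b$ occurs for some $B'$ is at most
\[
N^de^{-(w_{\rm b}-\theta)K^{d-1}}+AKN^{d-1}e^{-(w_{\rm s}-\theta)K^{d-1}}.
\]
Since $\kappa>\kappa^*$, this tends to zero for small $\theta$. By \eqref{allG}, $\cD_K$ lies within distance $\eps$ of $\overline{E_N}$.

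Conversely, suppose that a point of $\overline{E_N}$ is at distance more than $\eps$ from $\cD_K$. By Lemma \ref{geom}(c), $\cM_K>t$ on a part of $E_N$ whose volume is bounded below. Theorem \ref{B}(i) shows that this has probability tending to zero.

(ii) There is a finite family of cubes of side $\eps/2$ resting on $\cP$ such that every cube in the statement contains one of them. Fix a cube $U$ of this family. Since $\kappa<\kappa^*$, there is a set $F$ as in the definition of $w_{\rm b}$ or of $w_{\rm s}$ whose energy $\bar w$ satisfies $\kappa\bar w<d'$. Here $d'=d$ in the first case and $d'=d-1$ in the second. Adding a small ball, we may assume that $F$ satisfies its volume constraint strictly. We also take $b>2|F|$.

Place $n=N^{d'-o(1)}$ disjoint cubes $B_i$ of side $AK$ in $NU$. In the first case they lie above layer $r$, and $B_i'$ is the central cube of side $K$. In the second case they rest on the wall, and $B'_i$ is centered horizontally at height $\lfloor zK\rfloor$. For large $A$, the cube $B_i$ is an $A$-parent of $B_i'$ and contains the corresponding copy of $KF$. Denote the events $\cA$ and $G_b$ for this pair by $\cA_i$ and $G^i$. Proposition \ref{lower} gives $\nu_{B_i}^+(\cA_i\cap G^i)\ge\exp(-(\bar w+o(1))K^{d-1})$. Given $\theta>0$, \eqref{out} then shows that for large $A$,
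\begin{equation}\label{create}
\nu_{B_i}^\xi(G^i)\le e^{(\bar w+\theta)K^{d-1}}\nu_{B_i}^\xi(\cA_i)\qquad\text{for all }\xi.
\end{equation}

Let $\Omega=\{M_\Lambda=k_N\}\cap\bigcap_i(G^i\setminus\cA_i)$. Let $\Omega_i$ consist of the configurations in $\cA_i$ that agree outside $B_i$ with some element of $\Omega$. By \eqref{create}, $\mu_N^\eta(\Omega)\le e^{(\bar w+\theta)K^{d-1}}\mu_N^\eta(\Omega_i)$. The sets $\Omega_i$ are disjoint, because on $\Omega_i$ the event $\cA_j$ occurs only for $j=i$. All of them lie in $\{|M_\Lambda-k_N|\le2(AK)^d\}$. Summing over $i$ and using \eqref{window}, we get
\[
\bP_N(\Omega)\le n^{-1}e^{(\bar w+2\theta)K^{d-1}}=N^{\kappa(\bar w+2\theta)-d'+o(1)},
\]
which tends to zero for small $\theta$. If $\dist(U,\overline{E_N})\ge\eps$ and \eqref{allG} holds, then all the $G^i$ occur. Outside $\Omega$ some $\cA_i$ must then occur, so $\cD_K$ meets $U$.\qed

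\end{document}
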